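\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt,topsep=4pt}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Czero}{\mathcal C_0}
\newcommand{\HH}{H_{\mathrm{Fib}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eo}[1]{\mathbf e_{#1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}
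\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Fibonacci-generated categories by induction on length]
{Classification of Fibonacci-Generated Tensor Categories\\ by Induction on Coxeter Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 20F55}
\keywords{Fibonacci category, Coxeter group, Hecke algebra, flat connection, marked tensor equivalence}

\begin{document}
\begin{abstract}
He and Liu proved that, for a Coxeter system with exponents
$2,3,\infty$, the Hecke ring with relation $h_s^2=1+h_s$ has exactly
one categorification by marked Fibonacci categories. We give an
elementary proof. Uniqueness follows from an induction on Coxeter
length, which replaces the cellular argument on a quotient of two
Davis complexes. The two-generator input for both existence and
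uniqueness is read off from a pair of $3\times3$ tables, which replace
the matrix certificates. The group may be infinite, and no unitary or
pivotal structure is assumed. The same proof allows Yang--Lee seeds in
finite and infinite type.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We give a short proof of the classification, due to He and Liu
\cite{HL}, of tensor categories generated by copies of the Fibonacci
category. Write $\Fib$ for the unitarizable fusion category whose
simple objects $\one,\tau$ satisfy
\[
 \tau\otimes\tau\cong\one\oplus\tau .
\]
Two nonisomorphic copies $X,Y$ of $\tau$ in a tensor category may
commute, may satisfy $XYX\cong YXY$, or may be free. He and Liu showed
that these pairwise relations can be prescribed at will, and that they
determine the generated category together with its associator. The
last assertion is the difficult one, and it is our main concern.

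Throughout, a \emph{tensor category} is a rigid $\CC$-linear monoidal
category with simple unit, in which every object is a finite direct
sum of simple objects and every simple object has endomorphism algebra
$\CC$. There may be infinitely many simple classes. Tensor functors are
$\CC$-linear and strong monoidal.

\subsection{The main theorems}
Let $(W,S)$ be a Coxeter system with $S$ finite and length function
$\ell$. We write $x<y$ for $\ell(x)<\ell(y)$. The Hecke ring $\HH(W)$
has $\mathbb Z$-basis $(h_w)_{w\in W}$, with
\begin{equation}\label{eq:hecke}
 h_sh_w=\begin{cases}h_{sw},&sw>w,\\ h_{sw}+h_w,&sw<w,\end{cases}
\end{equation}
and the mirror rule for $h_wh_s$ \cite[Sections~7.1--7.3]{Hum}. Until
Section~\ref{sec:classification} we assume
\begin{equation}\label{eq:exponents}
 m_{st}\in\{2,3,\infty\}\qquad(s\ne t).
\end{equation}

\begin{definition}
A \emph{marked categorification} of $\HH(W)$ is a tensor category $\cD$
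with a based-ring isomorphism $K_0(\cD)\cong\HH(W)$ and fully faithful
tensor functors $\iota_s:\Fib\to\cD$ such that $[\iota_s(\tau)]=h_s$.
A \emph{marked equivalence} is a tensor equivalence $\Phi:\cD\to\cD'$
inducing the identity of $\HH(W)$, with monoidal natural isomorphisms
$\Phi\iota_s\cong\iota'_s$ for all $s$.
\end{definition}

\noindent\textbf{I. Construction.}
\begin{theorem}[{\cite[Theorem~1.3]{HL}}]\label{thm:construction}
The ring $\HH(W)$ has a unitarizable marked categorification
$\Czero(W)$. Its simple objects $X_w$ satisfy
$X_w^\vee\cong X_{w^{-1}}$. If $W$ is finite, then
$\FPdim X_w=\ph^{\ell(w)}$, where $\ph=(1+\sqrt5)/2$.
\end{theorem}

\noindent\textbf{II. Marked uniqueness.}
\begin{theorem}[{\cite[Theorem~1.5]{HL}}]\label{thm:main}
For finite or infinite $W$, any marked categorification of $\HH(W)$
admits a marked equivalence to $\Czero(W)$.
\end{theorem}

The proofs of these two theorems use the associator of $\Fib$ and
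textbook facts on reduced words. They use no earlier existence or
uniqueness result, even for two generators.

\medskip\noindent\textbf{III. Classification and finite ADE type.}
\begin{corollary}[{\cite[Corollaries~1.6 and~1.7]{HL}}]\label{cor:classification}
Let $S$ be a finite set. Consider tensor categories generated by the
images of fully faithful tensor functors $\iota_s$ from $\Fib$,
$s\in S$, with the $\iota_s(\tau)$ pairwise nonisomorphic. Their
classes under tensor equivalences compatible with the $\iota_s$
correspond bijectively to the Coxeter matrices on $S$ satisfying
\eqref{eq:exponents}. All are unitarizable, and the fusion categories
among them correspond to disjoint unions of finite ADE diagrams.
\end{corollary}

\subsection{Proof strategy}
Let $Y_w$ be the simple objects of a marked categorification. Choose
isomorphisms $Y_sY_{sw}\to Y_w$ and $Y_{wr}Y_r\to Y_w$ for all left
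descents $s$ and right descents $r$ of each $w$. These choices turn the
associators of the products $Y_sY_wY_r$ into matrices, called cells,
and the cells determine the category. We must choose the isomorphisms
so that every cell is standard.

We do this one element at a time. Once the choices are made below $w$,
each pair $(s,r)$ of descents of $w$ gives a distinguished isomorphism
\[
 \sigma_{s,r}:Y_sY_{sw}\longrightarrow Y_{wr}Y_r .
\]
If $sw\ne wr$, it comes from the earlier choices. If $sw=wr$, it is the
unique isomorphism that carries the Fibonacci trivalent vertex from the
left of $Y_{sw}$ to its right; we call it a slide. The induction can
continue at $w$ provided that $\sigma_{t,r}^{-1}\sigma_{s,r}$ does not
depend on $r$. A composite of slides is a slide, and this reduces the
question to the longest element of $\langle s,t\rangle$.

At that element a single scalar $z$ remains. Following one path through
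an $m\times m$ grid of cells, where $m=m_{st}$, gives $z^{m-2}=z^{m-1}$.
The same grid proves existence: at most one of its cells is not a
permutation, and the braid relation becomes the statement that the
Fibonacci associator matrix is an involution.

\subsection{Relation to earlier work}
For two generators and unitary categories, the classification goes back
to Liu \cite{Liu} and Izumi--Morrison--Penneys \cite{IMP}. A graphical
proof of two-generator uniqueness without unitarity is given in
\cite{HLpointed}. The general case is due to \cite{HL}.

We retain the framework of \cite{HL}: commuting Fibonacci actions on
$W$-graded spaces, the transport of braid maps along cosets, and the
embedding of a candidate by left multiplication. What we need of it is
proved again here. Its antecedents are Valvekens's construction of free
products \cite{Val} and the construction of Hecke algebras by commuting
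operators \cite[Chapter~7]{Hum}. The language of cells and flatness is
Ocneanu's; see \cite{EK}.

The new arguments are in Sections~\ref{sec:grids}
and~\ref{sec:normalization}. In \cite[Sections~9--14]{HL} the local
scalars form a cochain on a quotient of a product of Davis complexes.
It is trivialized using Moussong's theorem, the
Chevalley--Shephard--Todd theorem and an integral elimination of
cellular boundaries. Our induction takes the place of all of this.
Proposition~\ref{prop:grid} takes the place of both appendices of
\cite{HL}, namely a check of $470$ matrix entries for existence and a
gauge computation for uniqueness.

Some ingredients are familiar. The slide equation has the shape of
two-colour associativity in Soergel calculus \cite{EW}. Fixing a scalar
by comparing it with its square at a trivalent vertex is a standard
device; see for instance \cite[Lemma~3.1]{HLcenter}. The path that we
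follow through the grid is the one used to normalize braid maps in
\cite[Section~10]{HL}. The passage from two descents to a dihedral
coset is modelled on the usual proof of the word property for Coxeter
groups. Finally, the two reductions needed only for
Corollary~\ref{cor:classification} are due to He and Liu
\cite{HL,HLpointed}. We include their arguments in condensed form for
completeness.

\subsection{Organization}
Section~\ref{sec:paths} sets up paths and cells, and
Section~\ref{sec:grids} contains the two-generator calculation.
Section~\ref{sec:construction} proves Theorem~\ref{thm:construction}.
Sections~\ref{sec:regular} and~\ref{sec:normalization} prove
Theorem~\ref{thm:main}. Section~\ref{sec:classification} deduces the
classification and treats Yang--Lee seeds.

\section{Fibonacci categories and Coxeter paths}\label{sec:paths}
We fix the seed and the model with which every categorification will be
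compared. Associativity and unit constraints are suppressed, $XY$ means
$X\otimes Y$, and $1$ denotes an identity morphism.

\subsection{The Fibonacci tensor structure}
Put $a=\ph^{-1}$ and $b=\ph^{-1/2}$. In the standard model of $\Fib$
\cite[Section~3]{BD} there is an isomorphism
$(\eps,\mu):\tau\tau\to\one\oplus\tau$ such that
$\eps(1\otimes\mu)=\eps(\mu\otimes1)$ and
\begin{equation}\label{eq:U}
 \begin{pmatrix}1\otimes\eps\\ \mu(1\otimes\mu)\end{pmatrix}
 =U\begin{pmatrix}\eps\otimes1\\ \mu(\mu\otimes1)\end{pmatrix},
 \qquad U=\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\qquad U^2=I.
\end{equation}

\subsection{Squares, digons and cosets}\label{subsec:coxeter}
We use the exchange condition, parabolic decomposition, and the word
property, by which reduced words of one element differ by braid moves
\cite[Theorem~1.5.1, Proposition~2.4.4 and Theorem~3.3.1]{BB}.

For $J=\{s,t\}$ with $s\ne t$, call $d\in W$ \emph{$J$-minimal} if it
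has no left descent in $J$. Every $w$ is uniquely $ud$ with
$u\in W_J=\langle s,t\rangle$ and $d$ $J$-minimal, and then
$\ell(w)=\ell(u)+\ell(d)$. When $m=m_{st}$ is finite, $o$ denotes the
longest element of $W_J$, and
\[
 A=st\cdots,\qquad B=ts\cdots
\]
denote its two reduced words. If $s$ and $t$ are both left descents of
$w$, then $m$ is finite and $u=o$.

\begin{lemma}\label{lem:coxeter}
Let $s,r\in S$.
\begin{enumerate}
\item Each joint orbit of $w\mapsto sw$ and $w\mapsto wr$ is either a
\emph{square} $\{x,sx,xr,sxr\}$ with $\ell(sxr)=\ell(x)+2$, or a
\emph{digon} $\{x,y\}$ with $y=sx=xr>x$.
\item If $d$ is $J$-minimal, then either $dr$ is $J$-minimal or $dr=jd$
for some $j\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be shortest in its orbit. If $sxr<xr$, apply the exchange
condition to a reduced word for $x$ followed by $r$. Since $sx>x$, the
deleted letter is the last one, so $sxr=x$. This proves (i). In (ii),
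if $jdr<dr$ while $jd>d$, the orbit of $d$ for $(j,r)$ is not a square,
so $jd=dr$.
\end{proof}

We call $(s,r)$ the \emph{colours} of the orbit. Its shortest and
longest elements are its \emph{bottom} and \emph{top}.

\subsection{Paths and cells}\label{subsec:cells}
Let $\cM$ be the linear category of finite-dimensional $W$-graded
vector spaces, with simple objects $\eo w$. A \emph{left $s$-step} from
$w$ goes \emph{up} to $sw$ if $sw>w$. If $sw<w$, it either goes
\emph{down} to $sw$ or \emph{stays} at $w$. Right $r$-steps are defined
in the same way. Let $L_s$ and $R_r$ be the linear endofunctors of
$\cM$ for which $L_s\eo w$ and $R_r\eo w$ have these steps as bases,
graded by their endpoints. A composite of such functors sends $\eo w$
to a space of paths from $w$. A natural transformation $f$ between two
composites is an arbitrary family of endpoint-preserving matrices
$f_w$, one for each $w$.

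On a pair $x<sx$, identify $\eo x,\eo{sx}$ with $\one,\tau$. Then $L_s$
becomes $\tau\otimes-$, the three kinds of step corresponding to
$1_\tau,\eps,\mu$. Summing over the pairs extends $L_s$ to a left
action of $\Fib$ on $\cM$. Likewise $R_r$ extends to a right action.

These two actions make $\cM$ a bimodule. Indeed, a square spans a copy
of $\Fib\boxtimes\Fib$ with the two actions on separate factors, and a
digon spans a copy of the regular bimodule $\Fib$. We call the middle
associativity constraint
\[
 C_{s,r}:L_sR_r\longrightarrow R_rL_s
\]
the \emph{standard cell}. On a square it exchanges the order of the two
steps and keeps the kind of each. On a digon $\{x<y\}$ it acts by $U$
on the two paths from $y$ to $y$, ordered as (down--up, stay--stay). It
sends every other path in the digon to the unique path with the same
ends, with coefficient $1$.

For a word $P=p_1\cdots p_n$ put $L_P=L_{p_1}\cdots L_{p_n}$ and
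$R_P=R_{p_n}\cdots R_{p_1}$. Composing one cell for each pair of
letters gives the \emph{grid} $C_{P,Q}:L_PR_Q\to R_QL_P$.

\subsection{Flat transformations}
An object of $\cE$ is a linear endofunctor $T$ of $\cM$ with natural
isomorphisms $C_{T,r}:TR_r\to R_rT$, $r\in S$. A morphism $f:T\to T'$
is a natural transformation which is \emph{flat}, meaning that
\begin{equation}\label{eq:flat}
 (C_{T',r})_w\,f_{R_r\eo w}=R_r(f_w)\,(C_{T,r})_w
\end{equation}
for all $w\in W$ and $r\in S$. The category $\cE$ is additive, and it
is monoidal under composition, with $C_{TT',r}=(C_{T,r}T')(TC_{T',r})$.
By the bimodule axioms, the left action of colour $s$ is a tensor
functor $\iota_s^0:\Fib\to\cE$ sending $\tau$ to $L_s$ with its
standard cells.

\begin{lemma}[Ascents suffice]\label{lem:ascents}
\leavevmode
\begin{enumerate}
\item A morphism $f$ of $\cE$ is determined by $f_e$.
\item A natural transformation $f:L_P\to L_Q$ is flat as soon as
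\eqref{eq:flat} holds whenever $wr>w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $wr>w$, then $R_r\eo w=\eo{wr}$, so \eqref{eq:flat} expresses
$f_{wr}$ through $f_w$. This gives (i).

For (ii), let $y=xr>x$. By the bimodule axioms, the splitting
$R_rR_r\cong\Id\oplus R_r$ turns $C_{P,rr}$ into $1\oplus C_{P,r}$, and
likewise for $Q$. Hence \eqref{eq:flat} at $x$ implies
\[
 (C_{Q,rr})_x\,f_{R_r\eo y}=R_rR_r(f_x)\,(C_{P,rr})_x .
\]
Substitute $(C_{P,rr})_x=R_r((C_{P,r})_x)\,(C_{P,r})_y$ and its
analogue for $Q$. Apply \eqref{eq:flat} at $x$ to the right side, and
cancel $R_r((C_{Q,r})_x)$. What remains is \eqref{eq:flat} at $y$.
\end{proof}

\section{The two-generator grids}\label{sec:grids}
This section contains the only explicit calculation needed for
existence and uniqueness. Let $S=\{s,t\}$ and $m=m_{st}\in\{2,3\}$. For
$P,Q\in\{A,B\}$ we have $L_P\eo e=R_Q\eo e=\eo o$, so the grid at
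$\eo e$ is a map
\[
 \Gamma_{P,Q}=(C_{P,Q})_e:L_P\eo o\longrightarrow R_Q\eo o .
\]
Call a path \emph{rising} if it has no down step. For a given starting
vertex and sequence of functors there is exactly one rising path.

\begin{proposition}[The grid identity]\label{prop:grid}
\leavevmode
\begin{enumerate}
\item The standard cells satisfy
\begin{equation}\label{eq:grid}
 \Gamma_{B,A}^{-1}\Gamma_{A,A}=\Gamma_{B,B}^{-1}\Gamma_{A,B}.
\end{equation}
\item Multiply the cell coefficients on one square with top $o$ by
nonzero scalars. Suppose that the scalar is $z$ for the rising path
from the bottom, and $1$ for the rising paths from the other three
vertices. If the modified cells satisfy \eqref{eq:grid}, then $z=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $(P,Q)$ \emph{matched} if the last letter of $P$ is the first
letter of $Q$. The symmetry $s\leftrightarrow t$ exchanges the two
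matched grids, and also the two unmatched ones, so let $P$ end in $s$.

Each cell of the grid alters two consecutive steps of a path. Let $v$
be the vertex at which these two steps start. Then $h_v$ occurs in the
Hecke product of the letters of $PQ$ lying strictly between the two
letters of the cell. For $m=3$ the possible vertices $v$ are as
follows. Rows list the letters of $P$ from right to left, and columns
list those of $Q$ from left to right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{matched}&s&t&s\\\hline
s&e&s&st\\
t&s&e,\boxed{s}&t,st\\
s&ts&t,ts&e,t,o
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\text{unmatched}&t&s&t\\\hline
s&e&\boxed{t}&ts\\
t&\boxed{s}&st&o\\
s&ts&o&st,o
\end{array}
\]
Each vertex occurs with multiplicity one, and the one on the rising
path is listed last. For $m=2$ the tables are the upper left $2\times2$
parts of these, without the boxes.

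(i) A block $U$ occurs only when $v$ is the top of a digon. For $m=3$
this means $v=p$ with colours $(p,p)$, or $v=o$ with unequal colours.
The only instance is $v=o$ in the lower right cell of the unmatched
grid, which is the cell applied last. For $m=2$ it means $v\in\{p,o\}$
with colours $(p,p)$, and there is no instance. All other cells are
bijections of path bases which preserve endpoints and take the rising
path to the rising path.

By \eqref{eq:hecke}, $h_o^2$ equals $\sum_{u\in W}h_u$ for $m=2$, and
$h_o+\sum_{u\in W}h_u$ for $m=3$. Label the paths in each of the spaces
$L_P\eo o$ and $R_Q\eo o$ by their endpoints. For $m=3$, put the two
paths ending at $o$ last, in the order (non-rising, rising). In these
bases
\[
 \Gamma_{P,Q}=\begin{cases}
 I_5\oplus U,&m=3\text{ and }P\ne Q,\\
 I,&\text{otherwise}.\end{cases}
\]
Since $U^2=I$, both sides of \eqref{eq:grid} equal one matrix $T$,
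namely $I$ or $I_5\oplus U$.

(ii) Only the last cell can fail to be a bijection of bases. The
modified grids are therefore $\Gamma_{P,Q}D_{P,Q}$ with $D_{P,Q}$
diagonal, and \eqref{eq:grid} becomes
\[
 D_{B,A}^{-1}\,T\,D_{A,A}=D_{B,B}^{-1}\,T\,D_{A,B}.
\]
The entry of $D_{P,Q}$ at the rising path is $z^{n(P,Q)}$. Here
$n(P,Q)$ counts the cells which have the colours of the chosen square
and whose rising vertex $v$ is its bottom. The diagonal entry of $T$ at
the rising path is $1$ or $-a$, hence nonzero. Thus
\[
 z^{\,n(A,A)+n(B,B)}=z^{\,n(A,B)+n(B,A)}.
\]
There are two squares with top $o$, and $s\leftrightarrow t$ exchanges
them. For $m=3$ they have colours $(s,s)$ and bottom $t$, or colours
$(t,t)$ and bottom $s$; their occurrences are boxed. For $m=2$ they
have unequal colours and bottom $e$, and the only occurrence is the
upper left cell of the unmatched grid. By symmetry, the chosen square
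is counted $m-2$ times in the two matched grids together, and $m-1$
times in the two unmatched grids. So $z^{m-2}=z^{m-1}$.
\end{proof}

\section{Braid maps and algebraic construction}\label{sec:construction}
We return to a general system satisfying \eqref{eq:exponents}. The grid
identity yields the braid relations in $\cE$, and the category is then
spanned by reduced words, as in \cite[Sections~5--6]{HL}.

\begin{proposition}[Braid maps]\label{prop:braid}
If $m_{st}<\infty$, then $L_A\cong L_B$ in $\cE$.
\end{proposition}
\begin{proof}
Let $J=\{s,t\}$. For $u\in W_J$ with reduced word $Q$, put
\[
 f_u=(C_{B,Q})_e^{-1}(C_{A,Q})_e:
 L_A\eo u\longrightarrow R_Q\eo o\longrightarrow L_B\eo u .
\]
Only $o$ has two reduced words, so $f_u$ is well defined by
\eqref{eq:grid}. If $j\in J$ and $uj>u$, using the word $Qj$ gives
$f_{uj}=(C_{B,j})_u^{-1}R_j(f_u)(C_{A,j})_u$. This is \eqref{eq:flat}
for $(u,j)$.

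For $J$-minimal $d$, the translation $v\mapsto vd$ of $W_J$ preserves
left $s$- and $t$-steps. Use it to define $f_{ud}$ by the same matrix
as $f_u$. By Lemma~\ref{lem:ascents} it remains to check
\eqref{eq:flat} for $(ud,r)$ with $udr>ud$. We use the two cases of
Lemma~\ref{lem:coxeter}(ii).

If $dr=jd$, the translation also takes right $j$-steps to right
$r$-steps of the same kind, and hence cells to cells. The equation is
then the one for $(u,j)$. If $dr$ is $J$-minimal, then every right
$r$-step from $W_Jd$ goes up into the different coset $W_Jdr$, and all
orbits involved are squares. Thus $C_{A,r}$ and $C_{B,r}$ merely
translate left paths from $W_Jdr$ to $W_Jd$. The equation holds because
$f_{udr}$ and $f_{ud}$ have the same matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Put $X_w=L_P$ for a reduced word $P$ of $w$. By
Proposition~\ref{prop:braid} and the word property, its isomorphism
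class in $\cE$ does not depend on $P$. Since $X_w\eo e=\eo w$,
Lemma~\ref{lem:ascents}(i) shows that $\Hom(X_v,X_w)$ is $\CC$ for
$v=w$ and zero otherwise. Hence the objects of $\cE$ isomorphic to
finite sums of the $X_w$ form a semisimple full subcategory
$\Czero(W)$ with these simple objects.

If $sw>w$, then $X_sX_w\cong X_{sw}$. Otherwise
$X_sX_w\cong X_sX_sX_{sw}\cong X_{sw}\oplus X_w$. So $\Czero(W)$ is
closed under tensor products and has based ring $\HH(W)$. The functors
$\iota^0_s$ send $\one,\tau$ to nonisomorphic simple objects, so they
are fully faithful. They make each $X_s$ self-dual. Products and sums
of dualizable objects are dualizable, which gives rigidity and
$X_w^\vee\cong X_{w^{-1}}$. The dimension formula follows from
multiplicativity of $\FPdim$.

Finally, declare the path bases orthonormal. The cells are unitary, so
the componentwise adjoint of a flat transformation $L_P\to L_Q$ is
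flat. This adjoint is compatible with tensor products. It is positive
because evaluation at $\eo e$ is faithful and preserves adjoints. The
finite sums of the $L_P$ therefore form a $C^*$-tensor category
equivalent to $\Czero(W)$.
\end{proof}

\section{Regular actions and local cells}\label{sec:regular}
Let $\cD$ be a marked categorification, with simple objects $Y_w$,
where $Y_e=\one$ and $Y_s=\iota_s(\tau)$. Write $\eps_s,\mu_s$ for the
images of $\eps,\mu$, and $Y_P=Y_{p_1}\cdots Y_{p_n}$ for a word $P$.
We attach cells to $\cD$ and give one equation for each orbit which
makes its cell standard.

\subsection{Frames and the regular realization}\label{subsec:frames}
A \emph{frame} is a choice of isomorphisms
\[
 \lambda_{s,w}:Y_sY_{sw}\to Y_w\quad(sw<w),\qquad
 \rho_{w,r}:Y_{wr}Y_r\to Y_w\quad(wr<w).
\]
Let $G:\cM\to\cD$ be the linear equivalence with $G\eo w=Y_w$. On a
pair $x<sx$, the map $\lambda=\lambda_{s,sx}$ identifies $G$ with the
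left module functor $V\mapsto\iota_s(V)Y_x$. Thus a frame makes $G$ an
equivalence of left $\Fib$-modules for each colour $s$. The components
of its structure map $Y_sG(-)\cong GL_s$ on the up, down and stay steps
are
\begin{equation}\label{eq:steps}
 \lambda,\qquad(\eps_s\otimes1)(1\otimes\lambda^{-1}),\qquad
 \lambda(\mu_s\otimes1)(1\otimes\lambda^{-1}).
\end{equation}
The mirror formulas give $G(-)Y_r\cong GR_r$. Decomposing $Y_sG(-)Y_r$
in the two possible orders now defines the \emph{cells of the frame},
\[
 C^{\cD}_{s,r}:L_sR_r\longrightarrow R_rL_s .
\]

Left multiplication by an object $X$ commutes with each $-\otimes Y_r$
through the associator. Transporting along $G$ gives a tensor functor
\[
 \Phi:\cD\longrightarrow\cE,\qquad \Phi(X)=G^{-1}(X\otimes G(-)).
\]
By the definition of $C^\cD$, the maps \eqref{eq:steps} form an
isomorphism in $\cE$,
\begin{equation}\label{eq:generator}
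 \Phi(Y_s)\cong\bigl(L_s,(C^\cD_{s,r})_{r\in S}\bigr).
\end{equation}

\begin{proposition}[Cells determine the category]\label{prop:criterion}
If some frame has $C^\cD_{s,r}=C_{s,r}$ for all $s,r$, then $\Phi$ is a
marked equivalence from $\cD$ to $\Czero(W)$.
\end{proposition}
\begin{proof}
The composite of $\Phi$ with evaluation at $\eo e$ is $G^{-1}$.
Evaluation is faithful, so $\Phi$ is fully faithful. By
\eqref{eq:generator}, $\Phi(Y_s)\cong X_s$, and hence
$\Phi(Y_w)\cong X_w$ for all $w$. Thus $\Phi$ is a label-preserving
tensor equivalence onto $\Czero(W)$.

The left module structure of $G$ is a monoidal natural isomorphism
between the actions $\Phi\iota_s$ and $\iota^0_s$ on $\cM$. Its
component at $\one$ is the unit isomorphism, and its component at
$\tau$ is \eqref{eq:generator}. Both are flat, so it is an isomorphism
of tensor functors into $\cE$.
\end{proof}

\subsection{Slides}
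Let $c:Y_sX\to XY_r$ be an isomorphism. Applying it $n$ times gives
$c^{(n)}:Y_s^{\otimes n}X\to XY_r^{\otimes n}$. We call $c$ a
\emph{slide} if
\begin{equation}\label{eq:slide}
 c\,(\mu_s\otimes1)=(1\otimes\mu_r)\,c^{(2)} .
\end{equation}
Slides can be transported along isomorphisms of $X$. They also compose:
if $c:Y_sX\to XY_j$ and $c':Y_jX'\to X'Y_r$ are slides, then so is
$(1\otimes c')(c\otimes1):Y_sXX'\to XX'Y_r$, by two applications of
\eqref{eq:slide}.

\begin{lemma}[Unique slides]\label{lem:slide}
If $sx=xr>x$, there is exactly one slide $c:Y_sY_x\to Y_xY_r$. It
satisfies $\eps_s\otimes1=(1\otimes\eps_r)c^{(2)}$.
\end{lemma}
\begin{proof}
Both $Y_sY_x$ and $Y_xY_r$ are isomorphic to $Y_{sx}$, so an
isomorphism $c$ exists and is unique up to a scalar. Since
$Y_sY_sY_x\cong Y_x\oplus Y_{sx}$, the two sides of \eqref{eq:slide}
are nonzero vectors in a one-dimensional space. They have degrees one
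and two in $c$, so exactly one nonzero multiple of $c$ is a slide.

For this slide, $(1\otimes\eps_r)c^{(2)}=k\,\eps_s\otimes1$ for some
scalar $k$. Conjugation by the $c^{(n)}$ therefore replaces $\mu_r$ and
$\eps_r$, in any position to the right of $Y_x$, by $\mu_s$ and
$k\eps_s$ in the same position on the left. The second row of
\eqref{eq:U} for colour $r$ becomes
\begin{equation}\label{eq:transported}
 \mu_s(1\otimes\mu_s)\otimes1_{Y_x}
 =\bigl(kb\,(\eps_s\otimes1)-a\,\mu_s(\mu_s\otimes1)\bigr)\otimes1_{Y_x}.
\end{equation}
The two maps combined on the right are projections onto different
summands, so they are linearly independent. Comparison with
\eqref{eq:U} for colour $s$ gives $k=1$.
\end{proof}

\subsection{Normalized corners}
A \emph{corner} is a triple $(s,w,r)$ with $sw<w$ and $wr<w$.
Equivalently, $w$ is the top of an orbit with colours $(s,r)$. Define
$\sigma^w_{s,r}:Y_sY_{sw}\to Y_{wr}Y_r$ by
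\begin{equation}\label{eq:sigma}
 \sigma^w_{s,r}=\begin{cases}
 (\lambda_{s,wr}\otimes1)(1\otimes\rho_{sw,r}^{-1}),&sw\ne wr,\\
 \text{the slide},&sw=wr.\end{cases}
\end{equation}
This involves the frame only at elements shorter than $w$. The corner
is \emph{normalized} if
\begin{equation}\label{eq:normalized}
 \lambda_{s,w}=\rho_{w,r}\,\sigma^w_{s,r}.
\end{equation}

\begin{lemma}\label{lem:standard}
If $(s,w,r)$ is normalized, then $C^\cD_{s,r}=C_{s,r}$ on the orbit of
$w$.
\end{lemma}
\begin{proof}
Let $x$ be the bottom. On a square, \eqref{eq:normalized} says that the
two frame isomorphisms $Y_sY_xY_r\to Y_w$ agree. We may then identify
$Y_{sx},Y_{xr},Y_w$ with $Y_sY_x$, $Y_xY_r$, $Y_sY_xY_r$ so that all
four frame maps are identities. The left steps are now
$1,\eps_s,\mu_s$ acting to the left of $Y_x$, and the right steps are
$1,\eps_r,\mu_r$ acting to its right. They commute, so the cell is
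standard.

On a digon, identify $Y_w$ with $Y_sY_x$ by $\lambda_{s,w}$, and move
every factor $Y_r$ to the left of $Y_x$ by the slide. By
\eqref{eq:normalized}, $\rho_{w,r}$ becomes the identity. By
Lemma~\ref{lem:slide}, $\eps_r,\mu_r$ become $\eps_s,\mu_s$. Each
two-step path thus becomes $\iota_s(g)\otimes1_{Y_x}$, where $g$ is the
corresponding path in the regular bimodule $\Fib$. The cell is
therefore that of $\Fib$.
\end{proof}

\section{Inductive normalization and marked tensor equivalence}\label{sec:normalization}
It remains to find a frame with all corners normalized. We first
compare the maps \eqref{eq:sigma} for two left descents, then treat two
generators, and finally run the induction.

\subsection{Comparing two left descents}
Fix $w$. In this subsection the frame is assumed to be chosen, with all
corners normalized, at the elements shorter than $w$.

For a word $P$ with $\ell(Pv)=|P|+\ell(v)$, let
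$\lambda^v_P:Y_PY_v\to Y_{Pv}$ be the composite of the left frame maps.
Write $P'$ for $P$ without its first letter. Suppose that $w=Pv$ with
additive lengths, that $P$ begins with $p$, and that $vr<v$. Then
\begin{equation}\label{eq:ladder}
 \sigma^w_{p,r}\,(1\otimes\lambda^v_{P'})
 =(\lambda^{vr}_P\otimes1)(1\otimes\rho_{v,r}^{-1}).
\end{equation}
To see this, note that $r$ is a descent of both $w$ and $pw$, so the
orbit is a square. For $|P|=1$ the formula is \eqref{eq:sigma}. For
longer $P$, induction and \eqref{eq:normalized} at $pw$ give
$\rho_{pw,r}^{-1}\lambda^v_{P'}
=(\lambda^{vr}_{P'}\otimes1)(1\otimes\rho_{v,r}^{-1})$, and we
substitute this in \eqref{eq:sigma}.

For $J=\{s,t\}$ with $m_{st}<\infty$ we have $A=sA'$ and $B=A'j$, where
$j$ is the last letter of $B$. Lemma~\ref{lem:slide} gives a unique
slide
\[
 \beta_{st}:Y_A=Y_sY_{A'}\longrightarrow Y_{A'}Y_j=Y_B .
\]
Symmetrically we have $\beta_{ts}:Y_B\to Y_A$. Neither depends on a
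frame.

Now let $s\ne t$ be left descents of $w$, so that $w=od$ with $d$
$J$-minimal. For a right descent $r$ of $w$, put
\begin{align*}
 \Sigma_{s,r}&=\sigma^w_{s,r}(1\otimes\lambda^d_{A'}):
 Y_AY_d\longrightarrow Y_{wr}Y_r,\\
 \Sigma_{t,r}&=\sigma^w_{t,r}(1\otimes\lambda^d_{B'}):
 Y_BY_d\longrightarrow Y_{wr}Y_r .
\end{align*}
Our aim is the equation
\begin{equation}\label{eq:key}
 \Sigma_{s,r}=\Sigma_{t,r}\,(\beta_{st}\otimes1).
\end{equation}

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item If $dr$ is $J$-minimal and
$\lambda^{dr}_A=\lambda^{dr}_B(\beta_{st}\otimes1)$, then
\eqref{eq:key} holds.
\item If $dr=jd$, with $j$ the last letter of $B$, then \eqref{eq:key}
holds.
\item If $dr=jd$, with $j$ the last letter of $A$, then \eqref{eq:key}
holds with $\beta_{ts}^{-1}$ in place of $\beta_{st}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $odr<od$ forces $dr<d$. By \eqref{eq:ladder},
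\[
 \Sigma_{s,r}=(\lambda^{dr}_A\otimes1)(1\otimes\rho_{d,r}^{-1}),\qquad
 \Sigma_{t,r}=(\lambda^{dr}_B\otimes1)(1\otimes\rho_{d,r}^{-1}),
\]
and the hypothesis gives \eqref{eq:key}.

(ii) Let $c:Y_jY_d\to Y_dY_r$ be the slide. We have $sw=A'd=wr$, so
$\sigma^w_{s,r}$ is a slide. The composite
$(1\otimes c)(\beta_{st}\otimes1)$ is also a slide, through
$Y_{A'}Y_d\cong Y_{sw}$. By uniqueness,
\[
 \Sigma_{s,r}=(\lambda^d_{A'}\otimes1)(1\otimes c)(\beta_{st}\otimes1).
\]
Next apply \eqref{eq:ladder} to $v=jd$ and the word $A'$, which begins
with $t$, and precompose with $1\otimes\lambda_{j,v}$. This gives
\[
 \Sigma_{t,r}=(\lambda^d_{A'}\otimes1)(1\otimes\rho_{v,r}^{-1}\lambda_{j,v}).
\]
Since $v<w$, the corner $(j,v,r)$ is normalized, so
$\rho_{v,r}^{-1}\lambda_{j,v}=c$. Hence \eqref{eq:key} holds.

(iii) Exchange $s$ and $t$ in (ii).
\end{proof}

\subsection{Two generators}
\begin{proposition}\label{prop:inverse}
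If $m_{st}<\infty$, then $\beta_{ts}^{-1}=\beta_{st}$.
\end{proposition}
\begin{proof}
Passing to the subcategory generated by $Y_s,Y_t$, we may assume
$W=W_J$. Each element other than $e$ and $o$ has exactly one corner, so
these corners can be normalized in order of length. At $o$ there are
four frame maps and four corners, two of them squares. Fix a square
corner $(p,o,r)$. After choosing $\rho_{o,r}$, the equations
\eqref{eq:normalized} at the other three corners successively define
the other three frame maps. By Lemma~\ref{lem:standard}, the cells of
this frame are standard away from the fixed square.

Write $\rho_{o,r}\sigma^o_{p,r}=z\lambda_{p,o}$. Replacing
$\lambda_{p,o}$ by $z\lambda_{p,o}$ would make the cell on that square
standard. By \eqref{eq:steps}, this replacement multiplies the left
$p$-step up to $o$ by $z$, multiplies the reverse step by $z^{-1}$, and
fixes all other steps. From each vertex of the square, compare the two
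rising paths related by the cell. From the bottom exactly one of them
uses this up step, from $po$ both do, and from the other two vertices
neither does. So the cells $C^\cD$ have the form considered in
Proposition~\ref{prop:grid}(ii).

They also satisfy \eqref{eq:grid}. Indeed, $Y_A\cong Y_B$, so
\eqref{eq:generator} gives an isomorphism $f:L_A\to L_B$ which is flat
for the cells $C^\cD$. Scale it so that $f_e=1$. Iterating
\eqref{eq:flat} gives $f_o=(C^\cD_{B,Q})_e^{-1}(C^\cD_{A,Q})_e$ for
both $Q=A$ and $Q=B$.

Therefore $z=1$, and all four corners are normalized. In particular
$(\sigma^o_{t,j})^{-1}\sigma^o_{s,j}=\lambda_{t,o}^{-1}\lambda_{s,o}$
for both $j\in J$, so $\Sigma_{t,j}^{-1}\Sigma_{s,j}$ does not depend
on $j$. By Lemma~\ref{lem:compare}(ii),(iii) with $d=e$, its two values
are $\beta_{st}$ and $\beta_{ts}^{-1}$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
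We choose the frame at $w$ by induction on $\ell(w)$, so that all
corners at $w$ are normalized and
\begin{equation}\label{eq:induction}
 \lambda^d_A=\lambda^d_B\,(\beta_{st}\otimes1)
\end{equation}
for every pair of distinct left descents $s,t$ of $w=od$. There is
nothing to choose at $e$.

Let $w\ne e$. Equation~\eqref{eq:key} holds for all left descents
$s\ne t$ and every right descent $r$. Indeed, by
Lemma~\ref{lem:coxeter}(ii) one of the three cases of
Lemma~\ref{lem:compare} applies. In the first we use
\eqref{eq:induction} at $wr$, and in the third we use
Proposition~\ref{prop:inverse}. It follows that
$(\sigma^w_{t,r})^{-1}\sigma^w_{s,r}$ does not depend on $r$.

Fix a right descent $r_0$ and any isomorphism $\rho_{w,r_0}$. By the
last paragraph, $\sigma^w_{s,r_0}(\sigma^w_{s,r})^{-1}$ does not depend
on $s$. We may therefore define
\[
 \lambda_{s,w}=\rho_{w,r_0}\,\sigma^w_{s,r_0},\qquad
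 \rho_{w,r}=\rho_{w,r_0}\,\sigma^w_{s,r_0}(\sigma^w_{s,r})^{-1}.
\]
All corners at $w$ are now normalized. Composing \eqref{eq:key} with
$\rho_{w,r}$ gives \eqref{eq:induction}, which completes the induction.

By Lemma~\ref{lem:standard} this frame has standard cells, and
Proposition~\ref{prop:criterion} gives the marked equivalence.
\end{proof}

\section{ADE classification and tensor branches}\label{sec:classification}
To deduce the classification we must show that no other fusion rules
occur. The two propositions below follow \cite[Theorem~3.1]{HL} and
\cite[Section~4]{HLpointed}. In both, $\cD$ is a tensor category
generated by finitely many pairwise nonisomorphic simple objects $Y_s$
with $Y_sY_s\cong\one\oplus Y_s$.

\subsection{The fusion rules}
\begin{proposition}[Coxeter rigidity]\label{prop:rigidity}
There is a Coxeter system $(W,S)$ and a based-ring isomorphism
$K_0(\cD)\cong\HH(W)$ taking $[Y_s]$ to $h_s$.
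\end{proposition}
\begin{proof}
The argument uses only the based ring. Since $Y_s$ is self-dual, its
left multiplication matrix $N$ is symmetric, and $N^2=I+N$. The
diagonal entries of this equation read
$\sum_{y\ne x}N_{xy}^2=1+N_{xx}-N_{xx}^2$. Hence each row has exactly
one nonzero off-diagonal entry, equal to $1$. The off-diagonal entries
of the equation then show that $N$ is a sum of blocks
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. For a
simple class $x$ we can thus write
\[
 [Y_s]\,x=sx+\delta_s(x)\,x,\qquad x\,[Y_r]=xr+\delta'_r(x)\,x,
\]
where $x\mapsto sx$ and $x\mapsto xr$ are involutions without fixed
points, and $\delta_s(sx)=1-\delta_s(x)\in\{0,1\}$. Associativity gives
\[
 s(xr)+\delta_s(xr)\,xr+\delta'_r(x)\,sx
 =(sx)r+\delta_s(x)\,xr+\delta'_r(sx)\,sx .
\]
As $s(xr)$ is neither $xr$ nor $sx$, we obtain $s(xr)=(sx)r$. We also
obtain $\delta_s(xr)=\delta_s(x)$ unless $sx=xr$.

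The left involutions generate a group $W$. It is transitive on the
simple classes and commutes with the transitive group generated by the
right involutions, so it acts simply transitively. Identify the simple
classes with $W$ by acting on $[\one]$. Then $sx$ and $xr$ are group
products, and the $s\in S$ are distinct involutions.

Let $w=r_1\cdots r_n$ be a shortest word, and suppose $\delta_s(w)=1$.
Since $\delta_s(e)=0$, the value changes along the prefixes, so
$sr_1\cdots r_{i-1}=r_1\cdots r_i$ for some $i$. Thus $sw$ is obtained
by deleting $r_i$, and $sw<w$. If $\delta_s(w)=0$, the same argument
for $sw$ gives $w<sw$. This proves \eqref{eq:hecke} and the exchange
condition, which characterizes Coxeter systems
\cite[Theorem~1.5.1]{BB}.
\end{proof}

\subsection{The exponents}
Let $E$ be an irreducible representation of the Grothendieck ring of a
fusion category. Its \emph{formal codegree} $f$ is the scalar by which
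$\sum_X\operatorname{Tr}_E([X])[X^\vee]$ acts on $E$, where $X$ runs
over the simple objects. Write $|X|^2$ for the squared norm of $X$. We
use three results of Ostrik.
\begin{enumerate}
\item The quotient of $f$ by any Galois conjugate of $f$ is an
algebraic unit \cite[Theorem~1.2 and Lemma~2.7]{Ocodeg}.
\item The quotient $D/f$, where $D=\sum_X|X|^2$, is an algebraic
integer \cite[Corollary~2.14]{Orank3}.
\item The number $f$ lies in the field generated by the $|X|$. This is
\cite[Corollary~2.15]{Orank3} for the sphericalization, whose simple
objects have dimensions $\pm|X|$ and which has $2f$ as a formal
codegree \cite[Section~3]{Ocodeg}.
\end{enumerate}

\begin{proposition}[Restriction on exponents]\label{prop:exponents}
The system in Proposition~\ref{prop:rigidity} satisfies
\eqref{eq:exponents}.
\end{proposition}
\begin{proof}
Suppose $4\le m=m_{st}<\infty$, and consider the fusion category
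generated by $Y_s,Y_t$. Each generator spans $\Fib$ or its Galois
conjugate \cite{Orank2}, so $q_s=|Y_s|^2$ and $q_t=|Y_t|^2$ lie in
$\{\ph^2,\ph^{-2}\}$. Quantum traces are multiplicative
\cite[Proposition~4.7.3]{EGNO}, so squared norms multiply along reduced
words. Hence every $|Y_w|$ is a power of $\ph$.

With generators $\ph h_s,\ph h_t$, the complexified ring is the
dihedral Hecke algebra with parameter $\ph^2$, and its formal codegrees
are the Schur elements. By \cite[Theorem~8.3.4]{GP}, one of them is
\[
 f=m+\frac{m}{2-2\cos(2\pi/m)} .
\]
By (iii), $\cos(2\pi/m)\in\QQ(\sqrt5)$, so $m\in\{4,5,6,10\}$. For
$m=5$ we have $f=(15+\sqrt5)/2$. Its quotient by its conjugate has
trace $23/11$, contrary to (i). For $m=4,6,10$ we have
$f=6,\ 12,\ 10(1+\ph^2)$, and
\[
 D=(1+q_s)(1+q_t)\sum_{0\le i<m/2}(q_sq_t)^i .
\]
Up to a unit, $D$ is $15,40,275$ if $q_s=q_t$, and $10,15,25$
otherwise. Each case contradicts (ii).
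\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
By Propositions~\ref{prop:rigidity} and~\ref{prop:exponents}, each
category in question is a marked categorification for a system
satisfying \eqref{eq:exponents}. The exponent $m_{st}$ is an invariant:
it is the least positive length at which the two alternating products
of $Y_s,Y_t$ are isomorphic, or $\infty$ if there is none.
Theorems~\ref{thm:construction} and~\ref{thm:main} give exactly one
class for each matrix, and it is unitarizable. It has finitely many
simple classes exactly when $W$ is finite. Under \eqref{eq:exponents}
this means that every component of the diagram is of type $A$, $D$ or
$E$ \cite[Sections~2.7 and~6.4]{Hum}.
\end{proof}

\subsection{Yang--Lee seeds}
The Yang--Lee category is the Galois conjugate of $\Fib$. It satisfies
\eqref{eq:U} with $a=-\ph$ and $b^2=a$. The following statement is
proved in \cite[Corollary~15.3]{HL} for finite $W$.

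\begin{corollary}
Let $(W,S)$ satisfy \eqref{eq:exponents}, and assign to each $s\in S$
either $\Fib$ or the Yang--Lee category. A categorification of $\HH(W)$
marked by these seeds exists if and only if $s$ and $t$ have the same
seed whenever $m_{st}=3$. It is then unique up to marked equivalence.
\end{corollary}
\begin{proof}
Suppose that a categorification exists and $m_{st}=3$. The first part
of the proof of Lemma~\ref{lem:slide} gives a slide
$Y_sY_{ts}\to Y_{ts}Y_t$. Comparing the coefficients of
$\mu_s(\mu_s\otimes1)$ in \eqref{eq:transported} and \eqref{eq:U} shows
that the two seeds have the same $a$.

Conversely, assume that the seeds agree whenever $m_{st}=3$. Sending
$s$ to $1$ or $-1$ according to its seed defines a homomorphism
$W\to\{\pm1\}$. The two colours of a digon are conjugate in $W$, so
they have the same seed, and the standard cells are defined as before.
Apart from unitarity and the value of $\FPdim$, which depends only on
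the ring, Sections~\ref{sec:paths}--\ref{sec:normalization} use the
numbers $a,b$ only through \eqref{eq:U} and $ab\ne0$. The proofs of
existence and uniqueness therefore apply unchanged.
\end{proof}

\end{document}
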